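\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\ep{\epsilon} \def\pa{\partial} \def\la{\lambda} \def\th{\theta}
\def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}} \def\cM{\mathcal{M}} \def\cT{\mathcal{T}} \def\cA{\mathcal{A}}
\def\dz{\frac{dz}{2\pi i z}}
\begin{document}
\sloppy

\title{Lifespan of the Extended Toda Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Cauchy problem for all flows of the extended Toda hierarchy, with Schwartz data and a fixed lattice spacing. We find the exact domain of existence, continue the solution beyond it off an explicit caustic, and compute the limit of the lifespan as the spacing tends to zero.
\end{abstract}
\maketitle

This note builds on the Lax description of the extended Toda hierarchy given by Carlet \cite{C} and by Carlet, Dubrovin and Zhang \cite{CDZ}.

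With a continuous space variable $x$ and spacing $\ep>0$, the Toda lattice \cite{toda} is the system
\[
\ep u_t=(\Lambda-1)e^v,\qquad \ep v_t=(1-\Lambda^{-1})u,
\]
where $\Lambda$ shifts $x$ by $\ep$. Its Lax operator is $L=\Lambda+u+e^v\Lambda^{-1}$. For decaying data all the classical flows
\be\label{classical}
\ep L_{t_q}=\frac1{(q+1)!}\,[(L^{q+1})_+,L]
\ee
are solved for all times by inverse scattering \cite{flaschka,teschl}. The subscripts $+$ and $-$ select the non-negative and the negative powers of $\Lambda$.

The Gromov--Witten theory of $\mathbb{CP}^1$ requires a second sequence of flows \cite{EY,getzler,zhang}. In \cite{C,CDZ} these were put in the form
\be\label{logflows}
\ep L_{\tilde t_q}=\frac2{q!}\,[(L^q(\log L-c_q))_+,L],\qquad c_q=\sum_{k=1}^q\frac1k ,
\ee
the coefficients of $\log L$ being formal series in $\ep$. The theory has since acquired Hirota equations \cite{milanov} and bigraded and multicomponent versions \cite{bigraded,LH}. For a numerical value of $\ep$, explicit solutions are obtained by Darboux transformations \cite{C,LH,LS}. We do not know of a published solution of the Cauchy problem for \eqref{logflows} at fixed $\ep$. We give one here for arbitrary real Schwartz data, and then determine how the lifespan behaves as $\ep\to0$.

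Several of the ideas used below are known. Takasaki \cite{takasaki} observed that \eqref{logflows} is a reduction of a $(2+1)$-dimensional hierarchy of the type introduced by Calogero \cite{calogero}. Bogoyavlenskii \cite{bog1,bog5} found that in such systems, including those related to the Toda lattice, eigenvalues obey the Hopf equation and solitons can overturn. The scattering theory of a single Jacobi matrix is classical \cite{teschl}; see \cite{EHT} for its behaviour at the band edges. Our main difficulty is that we have a family of Jacobi matrices whose eigenvalues enter and leave the continuous spectrum, so that the reflection coefficient is not a smooth function of the parameter. Finally, the relation between non-contractible orbits and semiclassical dispersion relations is familiar from Wannier--Stark ladders and Harper operators, see e.g.\ \cite{pank}.

We must first give \eqref{logflows} a meaning for functions. Let $u,v$ be real Schwartz functions and put $L_0=\Lambda+\Lambda^{-1}$. There are unique operators $P=1+\sum_{k\ge1}p_k\Lambda^{-k}$ and $Q=\sum_{k\ge0}q_k\Lambda^k$ such that
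\[
L=PL_0P^{-1}=QL_0Q^{-1}
\]
and the coefficients of $P-1$ and $Q-1$ vanish at $x=-\infty$. They are constructed below. Put $X=\ep P_xP^{-1}$ and $Y=\ep Q_xQ^{-1}$.

Define $P_0$ by $P_0p^{x/\ep}=y^{x/\ep}$, where $y+y^{-1}=p$ and $y\sim p$ at infinity. Then $P_0\Lambda P_0^{-1}=L_0$ and $P_0\,\ep\pa_xP_0^{-1}=\ep\pa_x+\log(1+\Lambda^{-2})$. Let $Q_0$ be obtained from $P_0$ by the reflection $x\mapsto-x$. With the dressing operators $PP_0$ and $QQ_0$, the definition of \cite{C} reads
\be\label{log}
2\log L=Y-X+P\log(1+\Lambda^{-2})P^{-1}+Q\log(1+\Lambda^2)Q^{-1}.
\ee
Write $\la=z+z^{-1}$, and let $h_q$ be the polynomial part of $\la^q\log(1+z^2)/q!$ as $z\to0$. Then $L_0^q\log(1+\Lambda^{\mp2})/q!-h_q(L_0)$ contains only negative, respectively only positive, powers of $\Lambda$. So each of the last two terms of \eqref{log} contributes $h_q(L)_+$ to the generator in \eqref{logflows}, up to an operator commuting with $L$. The linear combinations of the flows are therefore the equations
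\be\label{flow}
\ep L_t=[A_+,L],\qquad A=f(L)(Y-X)+g(L),
\ee
with real polynomials $f,g$. The flows \eqref{classical} have $f=0$, and $\tilde t_q$ has $f=\la^q/q!$, $g=2h_q-2c_qf$. For instance the $\tilde t_1$-flow is
\begin{align*}
\ep u_t&=\ep\,(u^2/2+e^v)_x+(\Lambda-1)\big(e^v(w-2)\big),\\
\ep v_t&=\ep v_x\,\Lambda^{-1}u+\ep(1+\Lambda^{-1})u_x+(w-2)(1-\Lambda^{-1})u ,
\end{align*}
with $w=\ep\sum_{k\ge0}v_x(x-k\ep)$. By the Euler--Maclaurin formula, the asymptotic expansion of $w$ is the Bernoulli series used in \cite{C}.

We regard the pair $(f,g)$, of degrees at most some arbitrary fixed number, as the collection of all the times. Put $a=e^{v/2}$. On each lattice $x=\th+\ep n$, $n\in\Z$, the operator $L$ is conjugate to the Jacobi matrix
\[
(J(\th)y)_n=a_{n+1}y_{n+1}+u_ny_n+a_ny_{n-1},
\]
where $u_n=u(\th+\ep n)$ and $a_n=a(\th+\ep n)$. Let $\la_1>\la_2>\dots>2$ and $\la_{-1}<\la_{-2}<\dots<-2$ be the eigenvalues of $J(\th)$. Each $\la_j$ is a smooth $\ep$-periodic function on an open set $U_j\subset\R$. For $\eta\in U_j$ put
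\[
\Delta_j(\eta)=1-f'(\la_j(\eta))\,\la_j'(\eta),
\]
and define
\[
\Omega=\{f:\ \Delta_j>0\text{ for all }j\},\qquad
\cC=\{(\eta-f(\la_j(\eta)),f):\ \Delta_j(\eta)=0\}.
\]
We call $\cC$ the caustic.

\begin{theorem}\label{thm1}
Let $u,v$ be real Schwartz functions and let $\ep>0$.

{\rm(i)} The set $\Omega$ is an open convex neighbourhood of $0$, and $\cC$ is closed. For each $f$ the section $\{x:(x,f)\in\cC\}$ is an $\ep$-periodic null set, which is empty exactly when $f\in\Omega$.

{\rm(ii)} There are real functions $u(x;f,g)$, $v(x;f,g)$, smooth for $(x,f)\notin\cC$ and equal to the data at $f=g=0$, whose derivative along any pair of polynomials is the corresponding flow \eqref{flow}. They decrease rapidly along the lattices $x+\ep\Z$, with all derivatives, locally uniformly off $\cC$. The functions $u$ and $e^v$ are bounded uniformly in $x,f,g$. For $f\in\Omega$ the solution is a smooth function of $(f,g)$ with values in the Schwartz space.

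{\rm(iii)} Suppose a real solution of \eqref{flow} with these data is $C^1$, with values in the Schwartz space, on a time interval containing $0$. Then $tf\in\Omega$ on this interval, and the solution is $u(x;tf,tg)$, $v(x;tf,tg)$.
\end{theorem}

\begin{corollary}
The Schwartz solution of \eqref{flow} exists exactly for $-T_-<t<T_+$, where
\be\label{life}
\frac1{T_\pm}=\sup_{j,\ \eta\in U_j}\ \pm f'(\la_j(\eta))\,\la_j'(\eta)
\ee
and the supremum is $0$ if there are no eigenvalues. For nonconstant $f$, either both $T_\pm$ are finite, or every eigenvalue is independent of $\th$ and all the flows are global. If $T_+<\infty$, then $\|u_x\|_\infty+\|v_x\|_\infty\ge c/(T_+-t)$ for $0\le t<T_+$, with $c>0$.
\end{corollary}

Thus the solitons of \cite{C}, whose eigenvalues are constant, are global. So are all data with $u=0$ and $v\le0$, however large, since they have no eigenvalues. On the other hand, let $v=0$ and let $u\ne0$ be supported in an interval shorter than $\ep$. The only eigenvalue is then $\operatorname{sign}(u)\sqrt{4+u^2}$, and for the $\tilde t_1$-flow
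\[
1/T_+=\max_x\ |u|\,u_x/\sqrt{4+u^2}>0 .
\]
So arbitrarily small data can break down.

Now fix $u,v$ and let $\ep\to0$. The answer is expressed through the Riemann invariants $r_\pm=u\pm2e^{v/2}$ of the dispersionless hierarchy, which tend to $\pm2$ at infinity. Call a \emph{ladder} a level $\la$ with $|\la|>2$, together with an interval $[x_1,x_2]$, such that $r_-<\la<r_+$ in its interior and either
\[
r_+(x_1)=\la=r_-(x_2)\quad(\sigma=1)\qquad\text{or}\qquad r_-(x_1)=\la=r_+(x_2)\quad(\sigma=-1),
\]
both crossings being transversal. Its slope is the number
\[
\omega=\sigma\pi\Big(\int_{x_1}^{x_2}\frac{dx}{\sqrt{(r_+-\la)(\la-r_-)}}\Big)^{-1}.
\]

\begin{theorem}\label{thm2}
For all real Schwartz data and every flow \eqref{flow},
\be\label{limit}
\lim_{\ep\to0}\frac1{T_\pm}=\max\Big(0,\ \sup_{\rm ladders}\pm f'(\la)\,\omega\Big).
\ee
If $\sup r_->2$ or $\inf r_+<-2$, and $f$ is nonconstant, then both $T_+$ and $T_-$ have finite positive limits. If $\sup r_-<2$ and $\inf r_+>-2$, then for every $N$ one has $T_\pm\ge\ep^{-N}$ for all small $\ep$.
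\end{theorem}

So a lattice of small spacing either keeps the solution regular for longer than any power of $1/\ep$, or breaks at a time given by a period integral. In the remaining borderline case, \eqref{limit} gives $T_\pm\to\infty$. We make no claim that the continuation in Theorem \ref{thm1} is a weak solution across the caustic. Its behaviour there, and the bigraded case, where $L$ is not self-adjoint, are left open.

\medskip
The rest of the note contains the proofs. Until we reach Theorem \ref{thm2} we rescale $x$ and the times so that $\ep=1$; this does not change $\Delta_j$.

We start from the direct problem. Difference operators are viewed as matrices $M(n,m)$ depending on $\th$ and possibly on other parameters, so that $\pa_x$ becomes $\pa_\th$. Write $M\in\cM$ if, for every $n_0$, the entries with $n,m\le n_0$ decrease rapidly in $|n|+|m|$, with all derivatives in the parameters, locally uniformly. For a $C^1$ solution only one time derivative is meant. In $1+\cM$, products of the form (lower triangular)(arbitrary)(upper triangular) converge absolutely and are associative, because all summation indices are bounded above. A triangular element of $1+\cM$ with nonzero diagonal has its inverse in $1+\cM$, by a Neumann series on a far left half-line.

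The sequence $z^{-n}m_n(z)$ solves $Ly=\la y$ if
\[
m_n=1-\sum_{k<n}z\,(1+z^2+\dots+z^{2(n-k-1)})\big(u_km_k+z(e^{v_k}-1)m_{k-1}\big).
\]
The $l$-th $z$-derivative of the kernel is $O((n-k)^{l+1})$ for $|z|\le1$. Iteration of this Volterra equation and of its derivatives shows that $m_n-1$ is holomorphic in the disc, smooth on the closed disc, and rapidly decreasing as $n\to-\infty$ with all derivatives. The Taylor coefficients of $m_n$ are the $p_k(\th+n)$, so $P\in1+\cM$.

Let $\rho$ be the diagonal matrix with entries $\prod_{k\le n}e^{v_k}$, so that $L=\rho^{1/2}J\rho^{-1/2}$. Put
\[
K=\rho^{-1/2}P,\qquad Q=\rho^{1/2}(K^T)^{-1},\qquad G=P^{-1}Q=K^{-1}(K^T)^{-1}.
\]
Then $J=KL_0K^{-1}$, and transposition gives $L=QL_0Q^{-1}$. A triangular matrix that commutes with $L_0$, and whose diagonals tend to zero at $-\infty$, vanishes: its nonzero diagonal closest to the main one would be constant. This proves the uniqueness of $P$ and $Q$.

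\begin{lemma}\label{lin}
Equation \eqref{flow} is equivalent to the linear equation
\be\label{linear}
G_t=f(L_0)G_\th+[g(L_0)_+,G].
\ee
\end{lemma}
\begin{proof}
Put $g_\pm=g(L_0)_\pm$ and
\[
Z_-=P_tP^{-1}+A_--Pg_-P^{-1},\qquad Z_+=Q_tQ^{-1}-A_++Qg_+Q^{-1}.
\]
These matrices lie in $\cM$; the first is strictly lower triangular and the second upper triangular. Since $PG_\th Q^{-1}=Y-X$, we have
\[
P\big(G_t-f(L_0)G_\th-[g_+,G]\big)Q^{-1}=Z_+-Z_- .
\]
So \eqref{linear} means $Z_+=Z_-=0$. From $[X,L]=[Y,L]=L_\th$ we get $[A,L]=0$, and hence $[Z_\pm,L]=L_t-[A_+,L]$. Thus \eqref{linear} implies \eqref{flow}. Conversely, \eqref{flow} implies that $P^{-1}Z_-P$ and $Q^{-1}Z_+Q$ commute with $L_0$, so they vanish.
\end{proof}

We recall the scattering theory of a single matrix $J$ \cite[Ch.~10]{teschl}. The Jost solutions are $\psi^-_n=\sum_{k\le n}K(n,k)z^{-k}$ and its mirror image $\psi_n^+$, which behaves as $z^n$ at $+\infty$. Put
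\[
W=z\,a_{n+1}(\psi^-_{n+1}\psi^+_n-\psi^-_n\psi^+_{n+1}),\qquad \cT=(1-z^2)/W .
\]
On the unit circle the reflection coefficients are defined by
\be\label{scat}
\cT\psi^\mp(z)=\psi^\pm(1/z)+R^\pm\psi^\pm(z).
\ee
The zeros $\zeta$ of $W$ in the open disc correspond to the eigenvalues $\zeta+\zeta^{-1}$. With $\gamma^\pm=\|\psi^\pm(\zeta)\|^{-2}$ and $\tau=\operatorname{Res}_\zeta\cT\,dz/z$, one has $\tau\psi^\mp(\zeta)=-\gamma^\pm\psi^\pm(\zeta)$. Call a function $F$ real if $F(\bar z)=\overline{F(z)}$. The data have the following properties.
\begin{itemize}
\item[(S1)] $W$ is real, holomorphic in the disc and smooth on the closed disc, and $W(0)>0$. Its zeros in the open disc are real, simple and finite in number.
\item[(S2)] $R^\pm$ are real and smooth in $z$, $|\cT|^2+|R^\pm|^2=1$, and $R^+/\cT=-\overline{R^-/\cT}$. Moreover $R^-=-1$ at each of the points $z=\pm1$ where $W\ne0$.
\item[(S3)] $\gamma^\pm>0$ and $\gamma^+\gamma^-=\tau^2$.
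\end{itemize}
In particular $|W|\ge|1-z^2|$ on the circle, where $W$ can therefore have only simple zeros, at $\pm1$. The functions $W$ and $WR^\pm$ are Wronskians, hence jointly smooth in $(z,\th)$. Put
\[
\Phi^\pm(s)=\oint R^\pm z^s\dz+\sum_\zeta\gamma^\pm\zeta^s,\qquad s\in\Z .
\]
The Marchenko equation states that $\sum_{k\le n}K(n,k)\big(\delta_{km}+\Phi^-(-k-m)\big)=\delta_{nm}/K(n,n)$ for $m\le n$. Equivalently,
\be\label{G}
G(n,m)=\delta_{nm}+\Phi^-(-n-m).
\ee
Since $G\in1+\cM$, and by symmetry at the other end, we obtain one more property.
\begin{itemize}
\item[(S4)] $\Phi^\pm(s)$ are smooth in the parameters and decrease rapidly as $s\to+\infty$, with all derivatives, locally uniformly.
\end{itemize}

We need the converse with parameters. The argument is the classical one.

\begin{lemma}\label{inv}
A family of data satisfying {\rm(S1)--(S4)} is the family of scattering data of Jacobi matrices $J$, which are determined by $\Phi^-$. The sequences $a_n-1$, $u_n$ are smooth in the parameters and decrease rapidly at both ends, with all derivatives, locally uniformly.
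\end{lemma}
\begin{proof}
Define $G$ by \eqref{G}, and let $G_n$ be its restriction to $\ell^2(-\infty,n]$. For real $y\neq0$ in this space put $\hat y=\sum y_kz^{-k}$. Since $|R^-|<1$ almost everywhere,
\[
\langle y,G_ny\rangle=\oint(|\hat y|^2+R^-\hat y^2)\dz+\sum\gamma^-\hat y(\zeta)^2>0 .
\]
As $G_n-1$ is compact, $G_n$ is invertible, locally uniformly in the parameters and uniformly for $n\le n_0$. The Marchenko equation thus has a unique solution with $K(n,n)>0$, namely $K(n,\cdot)=y/\sqrt{y_n}$ with $y=G_n^{-1}\delta_n$. The identity $y=\delta_n-(G_n-1)y$ and its derivatives show that $K\in1+\cM$, and $KGK^T=1$.

By \eqref{G}, $G$ commutes with $L_0$. So $J=KL_0K^{-1}=KL_0GK^T$ is symmetric. It has a single diagonal above the main one, with positive entries. Hence it is a Jacobi matrix, with $J-L_0\in\cM$ and left Jost solution $\psi^-_n=\sum K(n,k)z^{-k}$. In the same way $\Phi^+$ gives a matrix $J^+$ that has the required behaviour at $+\infty$, with right Jost solution $\psi^+$. It remains to prove that $J=J^+$.

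On the circle put $\chi_n=\psi_n^-(1/z)+R^-\psi^-_n(z)$. The Marchenko equation says that
\[
z^{-n}\chi_n+\sum_\zeta\gamma^-\psi^-_n(\zeta)\,\zeta^{-n}\frac z{z-\zeta}
\]
extends holomorphically to the disc, with value $1/K(n,n)$ at $0$. So $Wz^{-n}\chi_n$ is holomorphic in the disc and smooth up to the boundary, and by (S2) it vanishes at $\pm1$. Put $\psi_n=\chi_n/\cT$. Then $z^{-n}\psi_n$ is holomorphic and smooth up to the boundary, its value at $0$ is $k_n=W(0)/K(n,n)>0$, and $\tau\psi_n(\zeta)=-\gamma^-\psi^-_n(\zeta)$.

From (S2) we get $\cT\psi^-_n=\psi_n(1/z)+R^+\psi_n(z)$. For $m\ge n$, the residue theorem and (S3) give
\[
\oint\cT\psi^-_nz^m\dz=\frac{\delta_{nm}}{k_n}-\sum_\zeta\gamma^+\psi_n(\zeta)\zeta^m .
\]
So the Taylor coefficients of $\psi_n$ solve the right Marchenko equation, and $\psi=\psi^+$. Therefore $J\psi^+=\la\psi^+=J^+\psi^+$. The functions $\psi_n^+$ are linearly independent, so $J=J^+$. The relations just obtained identify the given data with those of $J$.
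\end{proof}

We now deal with the band edges. Choose $0<\kappa<1$ with $\kappa+\kappa^{-1}>\sup_\th\|J(\th)\|$, and let
\[
\Gamma=\{|z|=1\}\cup\{z\in\R:\ \kappa\le|z|\le\kappa^{-1}\}.
\]
The point of this choice is that $\la$ is real on $\Gamma$, so that the substitution
\[
F^\sharp(z,\th)=F(z,\th+f(\la))
\]
makes sense for functions that are merely smooth in $\th$. Call $F$ \emph{regular} if $F=\alpha(\la)+z\beta(\la)$ on $\Gamma$, where $\alpha,\beta$ are real-valued and smooth in $\la$ and the parameters. Since $z^{-1}=\la-z$, regular functions form a ring containing $z^{\pm1}$ and stable under $\sharp$. A regular function without zeros on $\Gamma$ has a regular inverse, because $F(z)F(1/z)=\alpha^2+\la\alpha\beta+\beta^2$.

\begin{lemma}\label{reg}
In the following statements all functions depend smoothly on parameters.

{\rm(a)} A real smooth function on the circle extends to a regular function. A real function holomorphic near $\Gamma$ is regular. A real function holomorphic in the disc and smooth on the closed disc extends from $\Gamma\cap\{|z|\le1\}$ to a regular function, which can be taken without zeros if the given function has none.

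{\rm(b)} If $F$ is regular and $\xi$ takes values in $\Gamma\cap\R$, then $F(z)=F(\xi)+(z-\xi)F_1(z)$ with $F_1$ regular.
\end{lemma}
\begin{proof}
(a) In the last case first extend $F$ smoothly along the real axis, without zeros if it has none. Put
\[
\beta=\frac{F(z)-F(1/z)}{z-1/z},\qquad \alpha=F-z\beta .
\]
These functions are real-valued, smooth on the circle and on the segments, and invariant under $z\mapsto1/z$. By Whitney's theorem on even functions \cite{whitney}, they are smooth in $\la$ up to $\pm2$ from either side. In the holomorphic cases the two one-sided Taylor series agree, since both come from the Taylor series of $F$ at $\pm1$. In the first case, extend $\alpha$ and $\beta$ smoothly beyond $[-2,2]$.

(b) Divided differences of $\alpha$ and $\beta$ are smooth, and $\la(z)-\la(\xi)=(z-\xi)(1-z^{-1}\xi^{-1})$.
\end{proof}

By repeated use of (b), if $\xi_1,\dots,\xi_m$ are distinct, then $F/\prod(z-\xi_k)$ is a regular function plus the usual partial fractions $c_k/(z-\xi_k)$, with smooth $c_k$.

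\begin{lemma}\label{branch}
There are finitely many smooth periodic real-valued functions $\zeta_j(\th)$ such that $U_j=\{|\zeta_j|<1\}$, $\la_j=\zeta_j+\zeta_j^{-1}$ on $U_j$, and
\[
W=E\prod_j(z-\zeta_j),
\]
where $E$ is holomorphic in the disc, and smooth and without zeros on the closed disc. For each $\th$, at most one $\zeta_j$ equals $1$ and at most one equals $-1$. Given $\delta>0$, one can arrange that $\kappa<|\zeta_j|\le1+\delta$, with a bound on $\zeta_j'$ independent of $\delta$.
\end{lemma}
\begin{proof}
We work on $\R/\Z$ and treat $j>0$; the other case is symmetric. Extend $W$ to a regular function, and let $B=\{\th:W(1,\th)=0\}$. On this compact set $W_z(1,\th)\ne0$. So on a neighbourhood $O$ of $B$ there is a unique real zero $\xi(\th)$ near $1$, and it is smooth. The number of the other zeros in $(0,1)$ is locally constant on $O$; let $O_j$ be the part where it equals $j-1$. Off $B$ the number of all zeros in $(0,1)$ is locally constant. Hence this number is bounded, and $B_j=U_j\cup(B\cap O_j)$ is closed.

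Let $\zeta_j$ be the $j$-th positive zero on $U_j$, and $\xi$ on $O_j$. The two definitions agree on the overlap, and $\zeta_j>1$ outside $B_j$. Interpolate with the constant $2$ by a cutoff equal to $1$ near $B_j$. Then compose with a smooth function that is the identity up to $1+\delta/2$, is bounded by $1+\delta$, and has derivative in $[0,1]$.

By Lemma \ref{reg}(b), $E=W/\prod(z-\zeta_j)$ is jointly smooth on the circle. For each $\th$ it is holomorphic in the disc and continuous up to the boundary, so it is jointly smooth on the closed disc. All the zeros of $W$ are simple and have been removed.
\end{proof}

Consider a bounded real function $R$ on the circle, together with smooth real-valued functions $\xi_k\ne0$ and $\gamma_k$ of the parameters. Suppose that at most one $\xi_k$ equals $1$ and at most one equals $-1$ at each parameter value. Call these data \emph{tame} if
\[
S=R+\sum_k\frac{\gamma_k\xi_k}{z-\xi_k}
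\]
is jointly smooth in $z$ and the parameters. Boundedness of $R$ then forces $\gamma_k=0$ where $|\xi_k|=1$, so $R$ is smooth in $z$ at each parameter value. Computing residues, we find
\[
\oint Rz^s\dz+\sum_{|\xi_k|<1}\gamma_k\xi_k^s=\oint Sz^s\dz+
\begin{cases}0,&s\ge1,\\ \sum_k\gamma_k\xi_k^s,&s\le0.\end{cases}
\]
So tame data satisfy (S4). The converse holds for the initial data.

\begin{lemma}\label{tame}
The functions $\gamma_j^\pm$ extend smoothly from $U_j$ to $\R$ so that $(R^\pm,\zeta_j,\gamma_j^\pm)$ are tame.
\end{lemma}
\begin{proof}
Drop the sign $\pm$. By a partition of unity it suffices to work near a point $\th_0$. If $|\zeta_j(\th_0)|<1$, then $\gamma_j$ is already smooth near $\th_0$. If $|\zeta_j(\th_0)|>1$, put $\gamma_j=0$. At most two indices remain; let $\sum'$ and $\prod'$ run over them.

The function $R\prod'(z-\zeta_j)$ is jointly smooth, so Lemma \ref{reg} gives
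\[
R=S_1-{\sum}'\frac{b_j\zeta_j}{z-\zeta_j}
\]
with $S_1$ and $b_j$ smooth. Put $d_j=\gamma_j-b_j$ on $U_j$ and $d_j=0$ elsewhere. For $s\ge1$, the kernel $\Phi(s)$ differs from $\sum'd_j\zeta_j^s$ by a sequence satisfying (S4). Hence this sum satisfies (S4) as well. If it has two terms, then $\zeta_j$ is near $1$ for one and near $-1$ for the other, and the values at $s$ and $s+1$ separate them. So each $d_j\zeta_j^s$, $s\ge1$, satisfies (S4). It follows that $d_j$ is smooth, and so is
\[
\frac{d_j\zeta_j}{z-\zeta_j}=\sum_{s\ge1}d_j\zeta_j^sz^{-s}
\]
on the circle. Extend $\gamma_j$ as $b_j+d_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) Put $\ell_j=\zeta_j+\zeta_j^{-1}$, and extend $\Delta_j$ to $\R$ as $1-(f\circ\ell_j)'$. Off $U_j$ we have $\ell_j'=(1-\zeta_j^{-2})\zeta_j'=O(\delta)$. So for $f$ in a bounded set we can choose $\delta$ such that $\Delta_j\ge1/2$ off $U_j$. The section of $\cC$ at $f$ is then the set of critical values of the finitely many smooth maps $\eta\mapsto\eta-f(\ell_j(\eta))$, which commute with integer translations. Now (i) follows from compactness, Sard's theorem, and the facts that $\Delta_j$ is affine in $f$ and has mean $1$.

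(ii) Write $g(\la)=g_0+\sum_{k\ge1}g_k(z^k+z^{-k})$ and put $\varphi=\sum_{k\ge1}g_k(z^{-k}-z^k)$. We work near a point $(\th,f,g)$ with $(\th,f)\notin\cC$. For each $j$ the equation
\[
\eta-f(\ell_j(\eta))=\th
\]
has finitely many roots, which are smooth in the parameters. The corresponding points $\xi=\zeta_j(\eta)$ are distinct, since $\eta=\th+f(\la(\xi))$. They are exactly the zeros on $\Gamma$ of the regular function $z-\zeta_j^\sharp$, whose derivative at $\xi$ is $\Delta_j(\eta)\ne0$. By Lemma \ref{reg},
\be\label{fact}
z-\zeta_j^\sharp=D_j\prod_\xi(z-\xi),
\ee
with $D_j$ regular and without zeros.

Extend $E$ to a regular function without zeros. Let $\hat E$ be a real function, holomorphic and without zeros in the disc, with $|\hat E|=|E^\sharp\prod D_j|$ on the circle. By the Schwarz formula it is jointly smooth up to the boundary; extend it in the same way. Put
\[
\hat W=\hat E\prod_{j,\,\xi}(z-\xi),\qquad \Xi=\frac{\hat E}{E^\sharp\prod_jD_j},
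\]
and fix the sign of $\hat E$ by $\hat W(0)>0$. Then $\Xi$ is regular, has no zeros, and has modulus $1$ on the circle. Moreover $\hat W=\Xi W^\sharp$ on $\Gamma\cap\{|z|\le1\}$. Put $M^-=e^\varphi$ and $M^+=e^{-\varphi}\Xi^{-2}$, and define new data by
\be\label{evol}
\hat R^\pm=M^\pm(R^\pm)^\sharp,\qquad \hat\gamma^\pm=\frac{M^\pm(\xi)\,\gamma_j^\pm(\eta)}{|\Delta_j(\eta)|}.
\ee

These data are tame. Indeed, multiplying the decomposition of Lemma \ref{tame} by $M^\pm$ after applying $\sharp$, we get
\[
\hat R^\pm=M^\pm(S^\pm)^\sharp-\sum_j\frac{M^\pm(\gamma^\pm_j\zeta_j)^\sharp}{z-\zeta_j^\sharp}.
\]
By \eqref{fact}, the $j$-th term of the sum is a regular function plus the partial fractions $M^\pm(\xi)\gamma_j^\pm(\eta)\,\xi/(\Delta_j(\eta)(z-\xi))$. Replacing $\Delta_j$ by $|\Delta_j|$ affects only poles with $|\xi|<1$, and so changes the sum by a smooth function on the circle. A point $\xi$ equals $\pm1$ only if $\zeta_j(\th+f(\pm2))=\pm1$, and this holds for at most one $j$. Thus (S4) holds.

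The zeros of $\hat W$ in the open disc are distinct: $\xi$ determines $\eta$, and the zeros of $W(\cdot,\eta)$ are simple. This gives (S1). We have $\hat\cT=\cT^\sharp/\Xi$, while $\varphi$ is imaginary on the circle and vanishes at $\pm1$. This gives (S2). Finally $\hat\tau=\tau(\eta)/(\Xi(\xi)\Delta_j(\eta))$, which gives (S3).

Lemma \ref{inv} now produces matrices $J(\th;f,g)$. They are determined by $\hat R^-$ and by the $\hat\gamma^-$ with $|\xi|<1$, which involve none of our choices. So the local constructions agree. Under $\th\mapsto\th+1$ the left data are multiplied by $z^{-2}$, and \eqref{evol} preserves this rule. Hence $J(\th+1;f,g)$ is the shift of $J(\th;f,g)$, and the coefficients define functions $u(x;f,g)$, $v(x;f,g)$ with the stated smoothness and decay. All the eigenvalues are values of the initial $\la_j$, so $\|J(\th;f,g)\|\le\sup\|J(\cdot\,;0,0)\|$. This bounds $u$ and $e^v$.

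To verify the equations, encode the left data in the measure on $\Gamma\times\R$ given by
\[
\langle\mu,h\rangle=\int d\th\,\Big(\oint h\,R^-\dz+\sum_\zeta\gamma^-h(\zeta,\th)\Big).
\]
By \eqref{G}, equation \eqref{linear} is equivalent to
\be\label{weak}
\frac d{dt}\langle\mu,h\rangle=\langle\mu,\varphi h-f(\la)h_\th\rangle
\ee
for all $h=z^sb(\th)$ with $b\in C_c^\infty$. By a change of variables, \eqref{evol} means
\be\label{push}
\langle\hat\mu,h\rangle=\langle\mu,e^{\varphi}h(z,\th-f(\la))\rangle
\ee
for $h$ supported off the caustic. Differentiating \eqref{push} along any pair of polynomials gives \eqref{weak} for that pair. Lemma \ref{lin}, which is local in $\th$, completes the proof of (ii).

(iii) Let $\mu(t)$ be the measure of a Schwartz solution on the interval between $0$ and $t_1$, and choose $\kappa$ for the whole interval. The total variation of $\mu(t)$ over bounded sets of $\th$ is uniformly bounded, because $|R^-|\le1$ and $\sum\gamma^-\le|\Phi^-(0)|+1$. By Lemma \ref{lin} and \eqref{weak},
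\[
\frac d{dt}\langle\mu(t),k\rangle=\langle\mu(t),k_t+\varphi k-fk_\th\rangle
\]
for every Laurent polynomial $k$ in $z$ whose coefficients are smooth in $(\th,t)$ and compactly supported in $\th$.

Let $h$ be regular and compactly supported in $\th$. The regular function
\[
k=e^{(t_1-t)\varphi}\,h\big(z,\th-(t_1-t)f(\la)\big)
\]
solves $k_t+\varphi k-fk_\th=0$. Replace its two components by their Bernstein polynomials in $\la$. This approximates $k$, $k_t$ and $k_\th$ uniformly, and in the limit $\langle\mu(t),k\rangle$ is constant. So $\mu(t_1)$ is given by \eqref{push} for the pair $(t_1f,t_1g)$, for every such $h$.

Take first $h=b(\la,\th)$ supported in $|\la|>2$. The norming constants are positive, so the set of pairs ($\th$, eigenvalue) at time $t_1$ is the image of the initial set under the diffeomorphism $(\th,\la)\mapsto(\th-t_1f(\la),\la)$. Eigenvalues are simple, so this set is locally a smooth graph over $\th$. Hence $1-t_1f'(\la_j)\la_j'$ never vanishes, and $t_1f\in\Omega$ by (i). Take next $h=z^sb(\th)$. Then $\Phi^-$ at time $t_1$ is the one constructed in (ii), and it determines $J$.
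\end{proof}

\begin{proof}[Proof of the Corollary]
Extend $\la_j$ off $U_j$ by the constant $2\operatorname{sign}j$. By Lemma \ref{branch} it is then periodic and $C^1$. So the suprema in \eqref{life} are non-negative and, if positive, attained, and \eqref{life} restates the condition $tf\in\Omega$. If one of them is zero, every $f\circ\la_j$ is monotone and periodic, hence constant. For nonconstant $f$ this makes every $\la_j$ constant.

At time $t$, the branch issuing from a point $\eta$ where the supremum for $T_+$ is attained has slope $\la_j'(\eta)/(1-t/T_+)$. The slope of an eigenvalue with unit eigenvector $y$ is $\langle y,J_\th y\rangle$, and $\|J_\th\|\le\|u_x\|_\infty+\sup\|J\|\,\|v_x\|_\infty$.
\end{proof}

We restore $\ep$ and turn to its limit. The symbol of $J$ is the function $H=u(x)+2a(x)\cos p$ on the cylinder $\R\times(\R/2\pi\Z)$, where $\Lambda$ corresponds to $e^{ip}$. Consider the flow $\dot x=H_p$, $\dot p=-H_x$. On the level $H=\la$ we have $\dot x^2=(r_+-\la)(\la-r_-)$. A periodic orbit has two turning points, at each of which $r_+$ or $r_-$ crosses $\la$ transversally. If both belong to the same function, then $p$ has no increment over a period and the mean of $H_x$ is zero. Otherwise $p$ has increment $-2\pi\sigma$, and the mean of $H_x$ is $2\pi\sigma/\Pi$, where
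\[
\Pi=2\int_{x_1}^{x_2}\frac{dx}{\sqrt{(r_+-\la)(\la-r_-)}}
\]
is the period. So ladders are the non-contractible periodic orbits with $|\la|>2$, and $\omega$ is the mean of $H_x$ on them.

\begin{proof}[Proof of Theorem \ref{thm2}]
Denote the right side of \eqref{limit} by $s_\pm$. The norms $\|J\|$ and $\|J_\th\|$ are bounded uniformly in $\ep$ and $\th$, hence so is $1/T_\pm$.

\emph{Upper bound.} We use the standard method of semiclassical measures \cite[Ch.~5]{zworski}. Suppose $\limsup1/T_\pm>0$. Along a sequence $\ep\to0$ choose unit eigenvectors $y$ of $J(\th)$ that realize this upper limit in \eqref{life}, with eigenvalues converging to some $\la$, $|\la|\ge2$. Let $\phi_\ep$ be the $L^2$-normalized Gaussian of width $\sqrt\ep$. The probability measures
\[
\frac1{2\pi}\Big|\sum_ny_ne^{-inp}\phi_\ep(\th+\ep n-x)\Big|^2dx\,dp
\]
have a subsequence converging vaguely to a positive measure $\nu$ of mass at most $1$.

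Put $\operatorname{Op}(b(x)e^{imp})=b\Lambda^m$. Then $\langle y,\operatorname{Op}(b)y\rangle\to\int b\,d\nu$ for every trigonometric polynomial $b$ in $p$ with Schwartz coefficients. We have
\begin{align*}
\operatorname{Op}(b)J&=\operatorname{Op}(bH)+O(\ep),\\
[J,\operatorname{Op}(b)]&=-i\ep\operatorname{Op}(H_pb_x-H_xb_p)+O(\ep^2).
\end{align*}
So $\nu$ is supported on $H=\la$ and is invariant under the flow. The slopes $\langle y,J_\th y\rangle$ converge to $\int H_x\,d\nu$.

By Poincar\'e's theorem, $\nu$-almost every point is recurrent. The regular part of a level set is an embedded curve, so a recurrent point is fixed or periodic. At fixed points $H_x=0$. Averaging along orbits gives $\pm f'(\la)\int H_x\,d\nu\le s_\pm$. This includes $\la=\pm2$, since a non-contractible periodic orbit persists at nearby levels, with continuous period. Hence $\limsup1/T_\pm\le s_\pm$.

\emph{Lower bound.} Fix a ladder at a level $\la_0$. Choose $\alpha<x_1$ and $\beta>x_2$ so that $\la_0\notin[r_-,r_+]$ on $[\alpha,\beta]\setminus[x_1,x_2]$. For $0\le\th\le s$, with $s$ small and independent of $\ep$, let $J^\circ(\th)$ be the restriction of $J(\th)$ to the indices with $\ep n\in[\alpha,\beta]$. Let $\cA(\la,\th)$ be the area of $\{H>\la,\ \alpha\le x-\th\le\beta\}$. For $\la$ near $\la_0$,
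\[
\pa_\th\cA=2\pi\sigma,\qquad \pa_\la\cA=-\Pi(\la).
\]
So the equation $\cA(e(\th),\th)=\cA(\la_0,0)$ defines a curve with $e(0)=\la_0$ and $e'(0)=\omega$.

Expanding the powers of $J^\circ$ gives, as in \cite{KMS},
\[
2\pi\ep\operatorname{Tr}J^\circ(\th)^m\to\int_{\alpha+\th}^{\beta+\th}\!\!\int_0^{2\pi}H^m\,dp\,dx .
\]
Hence $2\pi\ep$ times the number of eigenvalues above $\la$ tends to $\cA(\la,\th)$. Choose $k=k(\ep)$ with $2\pi\ep k\to\cA(\la_0,0)$, and let $e_\ep(\th)$ be the $k$-th largest eigenvalue of $J^\circ(\th)$. These functions are uniformly Lipschitz and converge pointwise, hence uniformly, to $e$ on $[0,s]$.

In fixed neighbourhoods of $\alpha$ and $\beta$ we have $|u_n-e_\ep|\ge(1+c)(a_n+a_{n+1})$ for some $c>0$. By the recurrence, the modulus of the eigenvector grows by a factor at least $1+c$ at each step inwards from either end, for a number of steps of order $1/\ep$. Its end components are therefore exponentially small. Extending it by zero, we see that $e_\ep(\th)$ lies within $O(e^{-c'/\ep})$ of some $\la_j(\th)$. Only $N=O(1/\ep)$ indices $j$ can occur. Indeed, for any $c''>0$, $J(\th)$ is the sum of a matrix of norm at most $2+c''$ and one of rank $O(1/\ep)$.

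Extend the $\la_j$ by constants as before. By \eqref{life}, the $N$ functions $F_j=\pm f(\la_j(\th))-\th/T_\pm$ are non-increasing. The continuous function $F=\pm f(e_\ep(\th))-\th/T_\pm$ is at each point within $d=O(e^{-c'/\ep})$ of one of them. We claim that
\[
F(s)-F(0)\le2Nd .
\]
To each value between $F(0)$ and $F(s)>F(0)$, assign an index $j$ with $|F-F_j|\le d$ at the first point where $F$ reaches that value. Larger values are reached later and $F_j$ is non-increasing, so two values with the same index differ by at most $2d$. This proves the claim.

Since $Nd\to0$, we obtain $\pm\big(f(e(s))-f(\la_0)\big)\le s\liminf1/T_\pm$. Dividing by $s$ and letting $s\to0$ gives $\pm f'(\la_0)\,\omega\le\liminf1/T_\pm$. This proves \eqref{limit}.

If $r_-(x_0)>2$ and $f$ is nonconstant, Sard's theorem provides a regular value $\la\in(2,r_-(x_0))$ of both $r_\pm$ with $f'(\la)\ne0$. At this level there is a ladder with $\sigma=1$ to the left of $x_0$ and one with $\sigma=-1$ to its right. So both limits are positive. The case $\inf r_+<-2$ is symmetric.

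\emph{Long lifespan.} Suppose $\sup r_-<2$, and let $y$ be a unit eigenvector with eigenvalue $\la_j>2$. We show that $\la_j'=O(\ep^\infty)$, uniformly in $j$ and $\th$. Conjugation by $(-1)^n$ and a change of sign then give the same for $\la_j<-2$ when $\inf r_+>-2$, and \eqref{life} finishes the proof.

Let $\chi_1,\chi_2,\dots$ be smooth Fourier multipliers supported in $|p-\pi|<\delta$, with $\chi_1=1$ near $\pi$ and $\chi_{k+1}=1$ near the support of $\chi_k$. Let $\log\Lambda$ be the bounded multiplier equal to $ip$ for $|p|<\pi$. The Schwartz functions $u$ and $a-1$ are superpositions of exponentials $e^{i\xi x}$ with rapidly decreasing amplitudes, and $e^{i\xi x}$ shifts $p$ by $\ep\xi$. Hence, in operator norm,
\begin{gather*}
[\chi_k,J]=O(\ep),\qquad[\chi_k,J](1-\chi_{k+1})=O(\ep^\infty),\\
(\ep J_\th-[\log\Lambda,J])(1-\chi_1)=O(\ep^\infty).
\end{gather*}
A vector $w$ in the range of $\chi_k$ satisfies $\|\Lambda w+w\|\le\delta\|w\|$. So, for small $\delta$ and $\ep$,
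\[
\langle w,Jw\rangle\le\big(\sup r_-+O(\delta+\ep)\big)\|w\|^2\le(2-c)\|w\|^2 .
\]
Take $w=\chi_ky$. Since $(\la_j-J)w=[\chi_k,J]y$, we get
\[
\|\chi_ky\|\le O(\ep)\,\|\chi_{k+1}y\|+O(\ep^\infty).
\]
Iteration gives $\|\chi_1y\|=O(\ep^\infty)$. Finally $\langle y,[\log\Lambda,J]y\rangle=0$, so
\[
\ep\la_j'=\langle y,(\ep J_\th-[\log\Lambda,J])y\rangle=O(\|\chi_1y\|)+O(\ep^\infty)=O(\ep^\infty).\qedhere
\]
\end{proof}

\end{document}
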